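\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\cp}{\mathbin{\square}}
\DeclareMathOperator{\ex}{ex}

\title{Cyclic Gray codes for arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Hoffmann, Legrand-Duchesne and Rote showed that the flip graph of the arborescences of a tournament has a Hamiltonian path, and X.~Chen extended this to all directed graphs. We find the outdegree of the root from which parity is the only obstruction to a Hamiltonian cycle. Suppose that $G-r$ has $s$ source components and that the flip graph is not bipartite of odd order. If the root $r$ has outdegree at least $s+2$, then the flip graph is Hamiltonian. If it has outdegree at least $s+3$, then the flip graph is Hamilton-connected, or Hamilton-laceable when it is bipartite. Both bounds are sharp, already for tournaments, where $s=1$.
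\end{abstract}

The spanning trees of a graph can be arranged in a cyclic order in which each step exchanges one edge. This is a theorem of Cummins~\cite{Cum}, reproved by Shank~\cite{Sha} and extended to matroids by Holzmann and Harary~\cite{HH}. Such \emph{Gray codes} are very flexible. By a result of Naddef and Pulleyblank~\cite{NP}, the first and the last tree of a linear order can be prescribed, subject only to parity.

Directed graphs are harder. An \emph{arborescence} of a directed graph $G$ with root $r$ is a spanning tree whose arcs point away from $r$. The \emph{flip graph} $\F(G)$ has the arborescences as vertices, two of them being adjacent if they differ in one arc. Knuth~\cite[Exercise 7.2.1.6--102]{Knu} asked whether $\F(G)$ always has a Hamiltonian path. Bonamy, Hoffmann, Legrand-Duchesne and Rote~\cite{BHLR} proved this for tournaments, and more generally when the support of $G-r$ is a clique. Liu and Wong~\cite{LW} gave fast algorithms for some symmetric directed graphs; they also report a result of M\"utze on prescribed ends for complete graphs. X.~Chen then answered Knuth's question in full.

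\begin{theorem}[{\cite[Theorem 1]{Chen}}]\label{thm:chen}
Let $G$ be a directed multigraph with an arborescence rooted in $r$, and let $P$ be a directed path starting at $r$. Then $\F(G)$ has a Hamiltonian path whose first arborescence contains $P$.
\end{theorem}

The cyclic question is older. W.-K.~Chen~\cite{WKC} claimed in 1967 that every flip graph with at least three vertices is Hamiltonian, and Rao and Raju~\cite{RR} refuted this. Two obstructions are studied in~\cite{BHLR}: vertices of degree one, and bipartite flip graphs of odd order.

\begin{problem}\label{prob}
When does $\F(G)$ have a Hamiltonian cycle? When can both ends of a Hamiltonian path be prescribed?
\end{problem}

We show that all obstructions other than parity disappear once the root has a few outgoing arcs. Let $\rho$ be the outdegree of $r$, and let $s$ be the number of \emph{source components} of $G-r$, that is, strong components entered by no arc of $G-r$.

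\begin{theorem}\label{thm:main}
Let $G$ be a directed multigraph with an arborescence rooted in $r$. Suppose that $\F(G)$ is not a bipartite graph of odd order.
\begin{enumerate}[label=(\roman*)]
\item If $\rho\ge s+2$, then $\F(G)$ has a Hamiltonian cycle.
\item If $\rho\ge s+3$, then any two distinct arborescences are the ends of a Hamiltonian path of $\F(G)$, unless $\F(G)$ is bipartite and they have the same colour.
\end{enumerate}
\end{theorem}

The graphs in the main theorem of~\cite{BHLR} all have $s=1$. For them, three arcs out of the root give a cyclic Gray code and four give arbitrary ends, up to parity. Neither number can be lowered (Section~\ref{sec:obstructions}). Part~(i) also holds whenever $\rho\ge3$ and every vertex is reached from $r$ by two internally disjoint paths (see the remark after Lemma~\ref{lem:normal}).

Problem~\ref{prob} is not settled completely. For cycles, the remaining case is that the normal form of Section~\ref{sec:reductions} has a root of outdegree exactly two. We do not study prescribed ends below the threshold of (ii), or in bipartite flip graphs of odd order. The proof follows the deletion--contraction scheme of~\cite{Sha,HH,BHLR}. It proves (i) and (ii) together and uses Theorem~\ref{thm:chen} as a black box.

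\section{Preliminaries}

\subsection{Notation}

Parallel arcs are allowed; loops and arcs entering $r$ are discarded. We say \emph{tree} for arborescence. A \emph{root arc} is an arc leaving $r$, and its head is a \emph{root neighbour}. A tree \emph{misses} the arcs it does not contain. We write $T+a$ for the result of flipping the arc $a$ into $T$. This is a tree if and only if the tail of $a$ is not a descendant of its head, so a root arc can always be flipped in. A vertex $u$ \emph{dominates} $v$ if every path from $r$ to $v$ contains $u$.

A \emph{face} of $G$ is obtained by deleting arcs, and is \emph{empty} if it has no tree. We identify a face with its flip graph, an induced subgraph of $\F(G)$. Thus $G-a$ consists of the trees missing $a$. The face $G[a]$, in which the other arcs with the same head as $a$ are deleted, consists of the trees containing $a$. An arc is \emph{useful} in a face if some tree contains it, and \emph{forced} if all do. A \emph{$v$-row} is a maximal set of trees that agree outside the vertex $v$. We use the following facts freely (see~\cite{BHLR,Chen}).
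\begin{itemize}
\item In a non-empty face, every subtree rooted in $r$ extends to a tree. So an arc is useful if and only if it is the last arc of a path from $r$.
\item If some vertex has three useful incoming arcs, the flip graph contains a triangle. Otherwise it is bipartite.
\item A row is a clique, and a tree outside it has at most one neighbour in it. Hence a 4-cycle with a chord spans a $K_4$.
\end{itemize}

A flip graph is \emph{odd} if it is bipartite of odd order. Two trees are \emph{compatible} if they are distinct and, when the flip graph is bipartite, of different colours. A flip graph is \emph{linked} if any two compatible trees are the ends of a Hamiltonian path.

A non-empty face of $G$ is \emph{similar} (to $G$) if it is not bipartite, or if $\F(G)$ is bipartite and the face has even order. Compatibility in a similar face is the same as in $G$. By Theorem~\ref{thm:chen}, a bipartite face of even order has colour classes of equal size. If disjoint paths cover such a balanced set, their ends have both colours equally often, a one-vertex path counting twice. We refer to this as \emph{counting colours}.

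The successor of $a$ on a path is denoted $a^+$, and its predecessor $a^-$. If the last vertex $u$ is adjacent to $a$, \emph{rotating at $a$} replaces $aa^+$ by $au$, as in~\cite{Posa}. Part~(a) below is an argument from~\cite{BHLR}.

\begin{lemma}\label{lem:ends}
Let $P$ be a path in a flip graph, and consider the $v$-rows for some $v$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ meets two rows, it can be rearranged to have its ends in different rows.
\item Let $P$ end at $u$, in the row $\varphi$. Suppose that $u$ has two neighbours $a,b$ on $P$, with $a\notin\varphi$. Then $P$ can be rearranged to end outside $\varphi$, keeping its first vertex and all edges other than $aa^+$ and $bb^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the ends lie in one row, close $P$ into a cycle and reopen it between two rows.

(b) If one of $a,b$ lies outside $\varphi$ and is not $u^-$, rotate there. Its successor is outside $\varphi$, because $u$ is its only neighbour in $\varphi$. Otherwise $a=u^-$ and $b\in\varphi$. If $b^+\notin\varphi$, rotate at $b$. If $b^+\in\varphi$, move $u$ between $b$ and $b^+$.
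\end{proof}

\subsection{Hamiltonian paths in ladders and prisms}

The \emph{prism} $X\cp K_2$ consists of two \emph{layers} $X\times\{0\}$ and $X\times\{1\}$, joined by \emph{rungs}. It is a \emph{ladder} if $X$ is a path. We call the vertices of $X$ its rows.

\begin{lemma}[\cite{BHLR}]\label{lem:ladder}
A ladder has a Hamiltonian path from any vertex of row $i$ to some vertex of row $j$, provided that $i\ne j$ or that $i=j$ is an end row. The two ends lie in the same layer if and only if $j-i$ is odd.
\end{lemma}

The case $i=j$ is the boundary of the ladder, and the last sentence follows by counting colours. The next construction appears in~\cite[Section 3]{Chen}.

\begin{lemma}\label{lem:thread}
Let $Q$ be a path of length $\ell\ge0$ from $a$ to $b$ in a graph $X$, and let $H$ be a Hamiltonian path of $X$ starting on $Q$. Then the prism has a Hamiltonian path from $(a,0)$ to $(b,\ell+1\bmod 2)$. It uses both copies of every edge $cc^+$ of $H$ with $c^+\notin Q$, and the rung at every vertex of $Q$ at which no such edge starts.
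\end{lemma}
\begin{proof}
Follow $Q$, crossing the rung at each vertex. Every maximal subpath of $H$ outside $Q$ is preceded by its own vertex of $Q$. Replace the rung there by a detour that follows the subpath in one layer and returns in the other.
\end{proof}

\begin{lemma}\label{lem:prism}
Let $X$ be a flip graph with a Hamiltonian cycle $Z$.
\begin{enumerate}[label=(\alph*)]
\item The prism over $X$ is linked.
\item Let $E$ be a set of edges covering all vertices of $X$. Two compatible vertices in the same layer are the ends of a Hamiltonian path of the prism that uses both copies of some edge of $E$.
\item If $X$ is not bipartite and $m\ge2$, then $X\cp P_m$ is linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Take compatible vertices in rows $a$ and $b$. They prescribe a parity for $\ell$ in Lemma~\ref{lem:thread}. We find a path $Q$ of this parity that is either not spanning, or of even length and contained in $Z$.

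If $a=b$, take $\ell=0$. If an arc of $Z$ between $a$ and $b$ has the right parity, take a shortest such arc. Otherwise $Z$ is even and $X$ is not bipartite, so some chord $cd$ joins vertices at even distance on $Z$. Every $a$--$b$ path of $Z+cd$ through $cd$ has the right parity. If $c$ and $d$ lie on the same arc, there is such a path skipping the vertices between them. If not, there are two such paths, of total length $|X|+2$. The shorter one is not spanning unless $|X|=4$, in which case $X=K_4$ and we take $Q=ab$.

Now (a) follows from Lemma~\ref{lem:thread}. If $Q$ is not spanning, open $Z$ into a path that starts on $Q$ and ends at some $c\notin Q$. Take $cd\in E$ and rotate at $d$, unless $d=c^-$. Lemma~\ref{lem:thread} then gives a path using both copies of $cd$. This proves (b), where $\ell$ is odd.

For (c), taking $E=Z$ shows that the path in (a) can always be made to use an edge of $Z$ in each layer. If the two ends lie in equal or consecutive layers, the other layers can therefore be inserted one at a time, each along an edge of $Z$. If they lie in layers $i$ and $j\ge i+2$, go around $Z$ in layer $i$, insert the layers below it, step to layer $i+1$ and use induction.
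\end{proof}

We also use a theorem of Behzad and Mahmoodian~\cite{BM}. The Cartesian product of two graphs, each with a Hamiltonian path and at least two vertices, is Hamiltonian unless both are bipartite of odd order.

\subsection{Reductions}\label{sec:reductions}

\paragraph{Normal form.}
The \emph{excess} of $G$ is $\ex(G)=\rho-s$. Note that $s$ is the least size of a set from which all vertices of $G-r$ can be reached. We call $G$ \emph{normal} if no non-root vertex dominates another, every non-root vertex has indegree at least two, and no arc joins two strong components of $G-r$. We then call these simply the \emph{components}.

In a normal graph all arcs are useful, and each component receives at least two root arcs. A component with several vertices contains at least two root neighbours. The flip graph is the Cartesian product of the flip graphs of the components. The first operation below is also used in~\cite{Chen}.

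\begin{lemma}\label{lem:normal}
If $G$ has a tree, then some normal graph of excess at least $\ex(G)$ has the same flip graph. Parallel root arcs of $G$ remain parallel root arcs in it.
\end{lemma}
\begin{proof}
Suppose that $w\ne r$ dominates other vertices, and let $D\ni w$ be the set that it dominates. A tree amounts to independent choices of a tree on $D$ rooted in $w$ and of a tree of the graph with $D$ contracted. So we may delete the arcs from $D$ to $w$, move the tails of the arcs from $w$ into $D$ to $r$, and move the tails of the arcs leaving $D$ to $w$. Contracting $D$ does not increase $s$, and each source component in $D-w$ receives a new root arc.

An arc between two strong components of $G-r$ lies on no cycle, so we may move its tail to $r$. This increases $\rho$ by one and $s$ by at most one.

Both operations reduce the number of non-root arcs. When neither applies, a vertex of indegree one is isolated in $G-r$, and deleting it does not change the excess.
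\end{proof}

If every vertex is reached by two internally disjoint paths, only the second operation occurs. So $\rho\ge3$ then gives a normal form of excess at least two, whatever the value of $s$.

\paragraph{Arc deletion.}
\begin{lemma}\label{lem:delete}
\begin{enumerate}[label=(\alph*)]
\item Let $H$ be obtained from a normal graph $G$ by deleting $j$ root arcs, and non-root arcs with at most $k$ distinct heads, where $k\ge1$. Then $\ex(H)\ge\ex(G)-j-k+1$.
\item Every tree of a graph $H$ has at least $\ex(H)$ neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The heads of the deleted non-root arcs, with one vertex from each component containing none of them, reach all of $H-r$.

(b) We may assume that $H$ is normal. Suppose that a tree uses $k$ of the $\rho'$ root arcs of a component. The other $\rho'-k$ can be flipped in. If $k\ge2$, each of the $k$ branches sends an arc to another branch, and this arc can be flipped in too. So the component contributes at least $\rho'-1$ neighbours.
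\end{proof}

All our lower bounds on the excess of a face come from (a). By (b), a non-empty face of excess $d$ has at least $d+1$ trees, and at least $d$ of each colour if it is bipartite.

\paragraph{Contraction.}
Let $G$ be normal and let $P$ be a path from $r$. To form $G/P$, contract $P$ into $r$, and move to $r$ the tails of the arcs that now join different strong components. The result is normal, the remaining vertices keep their indegrees, and its trees are the trees of $G$ containing $P$. We write $G/e$ and $G/eg$ for paths with one and two arcs. A root arc is \emph{simple} if no arc is parallel to it.

\begin{lemma}\label{lem:contract}
Let $G$ be normal, let $e=rv$ be simple, and let $K$ be the component of $v$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ex(G/e)\ge\ex(G)$. If equality holds, each strong component of $K-v$ is entered by just one non-root arc and contains a root neighbour. The inequality is strict if $v$ has indegree two and outdegree at least two.
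\item Suppose that $g=vw$ is the only arc leaving $v$, that $w$ is not a root neighbour, and that $\ex(G/eg)\le\ex(G)$. Then there are an arc $h\ne g$ entering $w$ and an arc $b$ such that $h$ can be flipped into every tree missing $b$. Moreover, some path from $r$ avoiding $v$, $w$ and $b$ ends at the head of $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be $e$ or $eg$. Suppose that $K-V(P)$ has $c$ strong components, entered by $m$ non-root arcs in total. Then $\ex(G/P)=\ex(G)+m-c$, and each of them is entered by at least one such arc. If it is entered by only one, it contains a root neighbour, as otherwise the tail of that arc would dominate it.

In (a), if $m=c$ and $v$ has outdegree at least two, these strong components form a tree below $v$ with at least two leaves. Each leaf sends an arc to $v$, so $v$ has indegree at least three.

In (b), take any arc $h=uw$ other than $g$. Let $b$ be the only non-root arc entering the strong component $L$ of $u$. In a tree missing $b$, the path from $r$ to $u$ stays in $L+r$. The head of $b$ can also be reached inside $L+r$.
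\end{proof}

\section{Obstructions to Hamiltonicity}\label{sec:obstructions}

\subsection{Roots of small outdegree}

Both bounds in Theorem~\ref{thm:main} are sharp. For $n\ge4$, take the tournament with arcs $v_iv_{i+1}$, and $v_jv_i$ for $j\ge i+2$. Add a root whose outneighbours are $v_1$, $v_n$ and possibly $v_2$, so that $s=1$ and $\rho\in\{2,3\}$. The arcs from $r$, $v_{n-1}$ and $v_n$ to $v_1$ are useful, so the flip graph is not bipartite. The tree $rv_1\cdots v_n$ has degree $\rho-1$. For $\rho=2$ there is no Hamiltonian cycle. For $\rho=3$ no Hamiltonian path joins the two neighbours of this tree. Adding vertices entered by a single root arc gives directed graphs with the same behaviour for every $s$.

When $\rho=2$, parity and cut vertices are not the only obstructions. Take the arcs $ra$, $rd$, $ab$, $bc$, $ca$, $db$, $dc$ and two copies of $bd$. The seven trees containing $rd$ form a cube minus a vertex. The other four complete one edge of this graph to a copy of $K_3\cp K_2$. The flip graph is 2-connected and not bipartite, but a Hamiltonian cycle in it would give one in the cube minus a vertex.

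\subsection{Parity}

The induction has to avoid odd faces. Let $G$ be normal and not odd. If $\F(G)$ is not bipartite, a \emph{witness} is a set $W=\{w_0\}$, where $w_0$ has indegree at least three. If $\F(G)$ is bipartite, a witness is a non-empty set $W$ of non-root vertices into which every vertex sends zero or two arcs. A root arc $e$ is \emph{spare} if its head is outside $W$ and, in the first case, $w_0$ has three useful incoming arcs in $G-e$.

\begin{lemma}\label{lem:witness}
A witness exists, and every witness $W$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\F(G)$ is bipartite, every non-empty face that keeps all arcs into $W$ is similar, and all but at most two root arcs are spare.
\item If $P$ is a possibly trivial path from $r$ avoiding $W$, then $G/P$ is similar. So are $(G/P)-e$ and $(G/P)[e]$ for every spare arc $e$ whose head is not on $P$.
\item Suppose that $w_0$ receives at most two root arcs. Then at most three root arcs are not spare, and at most two if the component of $w_0$ receives at least four.
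\end{enumerate}
\end{lemma}
\begin{proof}
As in~\cite{BHLR}, we use the matrix-tree theorem. Suppose that $\F(G)$ is bipartite, so all indegrees are two. Represent each non-root vertex by an edge, possibly a loop, joining the tails of its incoming arcs. Modulo two, the reduced Laplacian is the incidence matrix of this multigraph with the row of $r$ removed. Its determinant is even, so the multigraph has a cycle. The vertices represented on this cycle form a witness. The columns of any witness sum to zero modulo two, and still do in the faces of (a). This proves (a), and the bipartite case of (b).

In the other case, contracting a path that avoids $w_0$ does not make a useful arc into $w_0$ useless. This gives (b).

For (c), arcs into other components are spare. Each non-spare arc $e$ has a \emph{private} arc into $w_0$: every path from $r$ ending with that arc starts with $e$. Suppose that three arcs are not spare and that the component receives a fourth. The fourth starts a path to $w_0$, whose last arc is none of the three private arcs. Deleting any one of the three therefore leaves three useful arcs into $w_0$. So all three enter $w_0$, a contradiction.
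\end{proof}

\section{Gray codes for roots of large outdegree}

By Lemma~\ref{lem:normal}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:normal}
Let $G$ be normal and not odd. If $\ex(G)\ge2$, then $\F(G)$ is Hamiltonian. If $\ex(G)\ge3$, then $\F(G)$ is linked.
\end{theorem}

We use induction on the number of trees. Throughout this section, \emph{a proper face that is neither empty nor odd is therefore Hamiltonian if it has excess at least two, and linked if it has excess at least three}. The same holds if its normal form has this excess. A linked graph with at least three vertices is Hamiltonian, so the first assertion needs a proof only when $\ex(G)=2$.

\subsection{Parallel root arcs}

\begin{lemma}\label{lem:parallel}
Let $e_1,\dots,e_\mu$ be root arcs entering $v$ in a graph $G$ with a tree. Put $X=G[e_1]$ and $R=G-e_1-\dots-e_\mu$. Then $\F(G)$ is Hamilton-connected in each of the following cases:
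\begin{enumerate}[label=(\alph*)]
\item $\mu=2$, $X$ is Hamiltonian, and $R$ meets at least two $v$-rows;
\item $\mu=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The trees outside $R$ form $B=X\cp K_\mu$. Each tree of $R$ is adjacent to the $\mu$ trees of $B$ in its row. We first prove two properties of $B$.
\begin{enumerate}
\item[(P)] For vertices $x\ne y$ and rows $i\ne j$, two disjoint paths starting at $x$ and $y$ cover $B$, one ending in row $i$ and the other in row $j$.
\item[(Q)] For a vertex $y$ in row $\beta$, a row $\alpha\ne\beta$ and any row $i$, some Hamiltonian path from $y$ to row $\alpha$ has an edge inside row $i$.
\end{enumerate}

In case (a), let $Z$ be a Hamiltonian cycle of $X$. For (Q), apply Lemma~\ref{lem:thread} to the arc of $Z$ from $\beta$ to $\alpha$ through $i$, attaching the rest of $Z$ at an end other than $i$. For (P), let $\alpha,\beta$ be the rows of $x,y$. If $\alpha\ne\beta$, then after possibly swapping $i$ and $j$, we can cut $Z$ into a path containing $\alpha,i$ and a path containing $\beta,j$. If $\alpha=i$ or $\beta=j$, we can make that row an end of its path. Lemma~\ref{lem:ladder} applies to both ladders. Now let $\alpha=\beta$. If this row is $i$, say, leave $x$ alone and let $y$ step to an end of the ladder over $Z-\alpha$. If it is neither $i$ nor $j$, let $x$ and $y$ step to opposite ends of this ladder, and cut it between $i$ and $j$. Again Lemma~\ref{lem:ladder} applies.

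In case (b), replace $X$ by a Hamiltonian path. Every interval of rows is Hamilton-connected by Lemma~\ref{lem:prism}(c). We prove (P) by induction on the number of rows, allowing also $i=j$ for an end row. In that case a Hamiltonian $x$--$y$ path has an edge inside row $i$, since this row has a vertex other than $x,y$; delete the edge. If $i<j$, cut between rows $j-1$ and $j$. If the cut separates $x$ from $y$, treat the two sides separately. If both lie on the left, use induction there with rows $i,j-1$, and extend a path ending in row $j-1$ through the right side. If both lie on the right, use rows $j,j$ there, and extend one path through the left side.

For (Q), two vertices of an end row of an interval are joined by a Hamiltonian path of the interval with an edge in every row: go to the third vertex, step to the next row, recurse, and step back. If $\beta<\alpha$, use such paths on the rows up to $\beta$, on each row strictly between, and on the rows from $\alpha$ onwards.

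Now let $x\ne y$ be trees. Suppose that $R$ meets two rows. By Theorem~\ref{thm:chen} and Lemma~\ref{lem:ends}(a), it has a Hamiltonian path $P$ with ends in different rows. If $x,y\in B$, combine $P$ with (P). Otherwise let $x\in R$. If $y\in B$, follow $P$ from $x$ to an end outside the row of $y$. If $y\in R$, follow $P$ from $x$ and $y$ outwards to its two ends, and let $y$ step into $B$. In both cases a possibly empty subpath $M$ of $P$ remains. If $M$ meets two rows, let $x$ step into $B$ and use Lemma~\ref{lem:ends}(a) and (P). Otherwise use (Q), and insert $M$ into an edge in its row.

In case (b), $R$ may be empty, and then we are done, or it may lie in one row. In the latter case, apply Theorem~\ref{thm:chen} to $X$ with a path that avoids $v$ and ends at the parent of $v$ in a tree of $R$. This makes the row of $R$ an end row. If $x,y\in B$, use (P) with $i=j$. Otherwise cover the clique $R$ from those of $x,y$ that it contains, and step into $B$ so as to obtain two distinct vertices there. Join them by a Hamiltonian path of $B$.
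\end{proof}

\subsection{Splitting at a root arc}

For a root arc $e=rv$, put $C=G-e$ and $D=G[e]$. Every $z\in C$ has the neighbour $z+e\in D$. Two trees have the same such neighbour if and only if they lie in the same $v$-row.

\begin{lemma}\label{lem:split}
Suppose that $C$ and $D$ are similar, $C$ is Hamiltonian, $D$ is linked, and every tree of $C$ has a neighbour in $C$ outside its $v$-row. Then any compatible trees $x\in C$ and $y$ are the ends of a Hamiltonian path of $\F(G)$.
\end{lemma}
\begin{proof}
If $y\in D$, take a Hamiltonian path of $C$ from $x$. By Lemma~\ref{lem:ends}(b) it can be made to end outside the row of $y$. Continue through $D$ to $y$.

If $y\in C$, cut a Hamiltonian cycle of $C$ into $x\cdots y^-$ and $y\cdots x^-$. If $x^-$ and $y^-$ lie in different rows, join them through $D$. Otherwise join them directly, and replace an edge between two rows by a path through $D$. In each case the two ends in $D$ are compatible, by counting colours.
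\end{proof}

When both ends contain $e$, we need to cover $D$ by two paths. \emph{Terminals} are two compatible pairs $\{x,y\}\ne\{p,q\}$, which may share one tree. A \emph{linkage} consists of two disjoint paths that cover the flip graph and match $\{x,y\}$ with $\{p,q\}$. A shared tree forms a one-vertex path. In a complete graph, all terminals have a linkage.

Let $G$ be normal and not odd. If some vertex receives at least three root arcs, we fix one such vertex, the \emph{anchor}. We call $G$ \emph{rich} if $\ex(G)\ge4$ or the anchor receives at least four root arcs. A root arc $e$ is \emph{good} if it does not enter the anchor and both $G-e$ and $G[e]$ are similar. It is \emph{light} if it is simple or the anchor receives at least four root arcs. If there is an anchor, all root arcs not entering it are good. If there is none, all but at most three are good, by Lemma~\ref{lem:witness}.

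If $G$ is rich and $e=rv$ is good, then
\begin{equation}\tag{$*$}
\parbox{.85\textwidth}{$C$ and $D$ are linked, and every tree of $C$ has at least three neighbours in $C$, at least two of them outside its $v$-row.}
\end{equation}
Indeed, the normal form of $C$ has excess at least three. If there is an anchor, it provides the two neighbours, and Lemma~\ref{lem:parallel}(b) applies to $D$. Otherwise $v$ receives at most two root arcs, so $\ex(D)\ge3$, and $\ex(G[f])\ge2$ for each arc $f$ entering $v$. In particular, $C$ meets at least three rows.

\begin{lemma}\label{lem:linkage}
Let $G$ be rich and let $e$ be good. Terminals have a linkage in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item at least three of $x,y,p,q$, counted with multiplicity, miss $e$;
\item the four terminals are distinct, exactly one of each pair misses $e$, and these two are compatible;
\item the four terminals are distinct, at least one misses $e$, and $e$ is light.
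\end{enumerate}
\end{lemma}
\begin{proof}
In case (2), take one Hamiltonian path in $C$ and one in $D$.

In case (1), we may assume that $x,y,p\in C$. Take a Hamiltonian path of $C$ from $x$ to $y$. If $q\in C$, we may assume by symmetry that $p$ precedes $q$ and that $q\ne y$. Keep $x\cdots p$, and join $p^+\cdots q$ to $q^+\cdots y$ by a path through $D$ from $p^+$ to $q^+$. If $p^+$ and $q^+$ lie in one row, join them directly instead, and insert $D$ into an edge between two rows.

If $q\in D$, we may assume that $p\ne y$. Regard $p\cdots x,\,y\cdots p^+$ as one path with an artificial edge $xy$. By $(*)$ we can apply Lemma~\ref{lem:ends}(b) with $a,b\ne x$, so this path can be made to end outside the row of $q$ while keeping $xy$. Continue through $D$ to $q$ and delete $xy$. Compatibility in $D$ follows each time by counting colours.

In case (3), $G/e$ is rich, and we use induction on the number of vertices. We cover $C$ by paths starting at its terminals, and replace these terminals by the neighbours in $D$ of the other ends. We must ensure that the lemma applies to the new terminals, for some good arc $a$ of $G/e$.

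\emph{Choice of $a$.} We find a good arc $a$ of $G/e$, with head $v'$, such that $U=G-e-a$ contains three trees $t_1,t_2,t_3$ that pairwise differ outside $\{v,v'\}$. If the component of $v$ receives just two root arcs, call the other one the \emph{partner} of $e$. Deleting $e$ and any root arc other than its partner leaves a non-empty face. If $G$ has an anchor, we keep it in $G/e$.

Suppose that the anchor receives at least four root arcs in $G$. If it is the only non-root vertex of $G/e$, then $D$ is complete and no $a$ is needed. We then take the $t_i$ in three rows of $C$, and argue below as if every tree missed $a$. Otherwise, as the anchor dominates no other vertex, some arc goes from $r$ or $v$ to a vertex other than $v$ and the anchor. If this is the partner of $e$, any arc leaving $v$ has the same property. So we can take such an arc $a$ other than the partner. Then $U$ is non-empty, since $v$ is a leaf in some tree of $C$. Varying the root arc at the anchor gives the $t_i$.

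In the remaining case $e$ is simple and $\ex(G)\ge4$. So $G$ has at least four root arcs besides $e$ and its partner. At most three of them fail to be good in $G/e$, and we let $a$ be a good one. If $G$ has an anchor, it again gives the $t_i$. If not, choose one root arc of $U$ in each component, and take a tree with exactly these root arcs. Since $\ex(U)\ge2$, there are at least three choices. The resulting trees differ outside $\{v,v'\}$, because at most one root arc of $U$ enters this set.

If $a$ is not light and a given terminal $x\in D$ contains it, flip $a$ into the $t_i$, and then replace $a$ by an arc parallel to it in $G/e$. So we may also require that \emph{$a$ is light or missed by $x$}. If $\F(G)$ is bipartite, then $\ex(U)\ge2$, so $U$ has two trees of each colour, and $z\mapsto z+e$ is injective.

Up to symmetry, three situations are not covered by (1) and (2).

\emph{Only $p$ lies in $C$.} We traverse $C$ from $p$ to some $z\in U$, and replace $p$ by $z+e$. In the bipartite case, name the terminals so that $x$ is compatible with $p$. Choose $z$ compatible with $p$ and with $z+e\ne y$. The new terminals are distinct, $z+e$ is compatible with $x$, and one of (1)--(3) holds for $a$. In the other case, consider two of the $t_i$ different from $p$. If one has $t_i+e\notin\{x,y,q\}$, take it, with the same conclusion. Otherwise two of $x,y,q$ miss $a$. Take $z=t_i$ with $t_i+e\ne q$; then (1) holds.

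\emph{Only $y$ and $p$ lie in $C$, and they have the same colour.} Traverse $C$ from $y$ to a compatible $z\in U$, and cut the path just before $p$. Replace $y$ by $p^-+e$ and $p$ by $z+e$. Colours are preserved, so the new terminals are distinct and $z+e$ is compatible with $x$. One of (1)--(3) holds.

\emph{Only $p$ and $q$ lie in $C$.} Choose $z\in U$ such that $z+e$ is neither $x$ nor $y$, and is not adjacent to any of $x,y$ that contains $a$. A tree $t_i$ that differs from both $x$ and $y$ outside $\{v,v'\}$ will do. In the bipartite case, if exactly one of $x,y$ misses $a$, choose instead any $z\in U$ with $z+e$ compatible with that one; it has the same two properties.

Take a Hamiltonian path of $C$ from $p$ to $q$, and cut it at an edge with exactly one end in the row of $z$. The new pair consists of $z+e$ and one of its neighbours. If $x$ and $y$ both contain $a$, then (3) holds. If both miss $a$, then (1) holds. Otherwise (1) or (2) holds.
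\end{proof}

\subsection{Assembling a path with prescribed ends}

Let $G$ be normal and not odd, with $\ex(G)\ge3$, and let $x,y$ be compatible. We construct a Hamiltonian path from $x$ to $y$.

Suppose that $G$ is rich. Unless $\F(G)$ is complete, there is a good arc. If $x$ or $y$ misses some good arc, apply Lemma~\ref{lem:split}. Otherwise a good arc $e$ is simple. Take an edge $pq$ of $G-e$, and add it to the linkage given by Lemma~\ref{lem:linkage}(3).

So let $\ex(G)=3$. By Lemma~\ref{lem:parallel}(b), we may assume that no vertex receives three root arcs. We may also assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item Both $x$ and $y$ contain every simple good arc, by Lemma~\ref{lem:split}.
\item If a component receives exactly two root arcs, the product $X$ of the other components is bipartite. If that component is a single vertex, $X$ is odd. Otherwise $X$ is Hamiltonian, and Lemma~\ref{lem:prism}(c) or (a) applies.
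\item If there is one component and some vertex receives two root arcs $e_1,e_2$, then $G[e_1]$ is odd. Otherwise Lemma~\ref{lem:parallel}(a) applies, since each of the other two root arcs is the only root arc of some tree. In particular, no other vertex then has indegree at least three.
\end{enumerate}

A \emph{star} has vertices $r,w_0$ and \emph{legs} $v_1,\dots,v_k$, with arcs $rv_i$, $v_iw_0$, $w_0v_i$ and possibly one arc $rw_0$. We write its trees as $(i,S)$. Here $v_i$ is the parent of $w_0$, with $v_0=r$, and $S\not\ni i$ indexes the children of $w_0$.

\begin{claim}\label{cl:choice}
Either the required path exists, or there are a witness $W$ and simple spare arcs $e=rv$ and $e'=rv'$ with the following properties. The vertices $v\ne v'$ have indegree two, and $G-e-e'$ is non-empty. Moreover, if a single arc $g=vw$ leaves $v$, then:
\begin{enumerate}[label=(\alph*)]
\item $w\notin W$, the face $G[e]-g$ is similar, and $w$ has indegree two if it is a root neighbour;
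\item if $g\in x$ and $w$ is not a root neighbour, then $G[g]-e$ is empty or similar;
\item if $w$ is not a root neighbour, then $G-g-e'$ is non-empty.
\end{enumerate}
\end{claim}
\begin{proof}
We first obtain everything except (c).

Suppose that $\F(G)$ is bipartite. By (A2), at most one component is a single vertex; if there is one, take it as $W$. Then all spare arcs are simple. By Lemma~\ref{lem:witness}(a), there are two of them that are not the only root arcs of one component. The same lemma and the definition of a witness give (a) and (b).

Suppose that $\F(G)$ is not bipartite and that there are several components. By (A2) there are two, and the one receiving three root arcs has a bipartite flip graph. Take $e,e'$ there and the witness in the other component.

So let $\F(G)$ be non-bipartite, with one component and four root arcs. Call a root neighbour \emph{heavy} if it has indegree at least three.

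\emph{At least two root neighbours are heavy.} By (A3) all root arcs are simple. If we delete only arcs entering a vertex $u$, another vertex loses a useful incoming arc only if it now dominates $u$. At most one root neighbour other than $u$ does so. Also, at most one root arc becomes forced, since $u$ still reaches every vertex.

Suppose that all four root arcs are good. By (A1), $x$ and $y$ differ at a vertex $u$ that is not a root neighbour. Let $h$ be the arc of $x$ entering $u$. The faces $G[h]$ and $G-h$ are not bipartite and have excess at least three, so they are linked. Some root arc $b$ is forced in neither. The connected graph $\F(G-b)$ then has an edge between them, and this edge avoids $x$ and $y$. It joins two Hamiltonian paths into the required one.

Otherwise $G-rw_0$ is bipartite for some root neighbour $w_0$. Then $w_0$ is heavy, and the only other heavy vertex $u$ dominates it in $G-rw_0$. Let $v,v'$ be the remaining root neighbours. As $u$ has at most two useful incoming arcs in $G-rw_0$, we may assume that $v$ sends no arc to $u$. Every non-root arc into $w_0$ ends a path from $u$. By domination, this path avoids $v$, $v'$ and all outneighbours of $v$. So $W=\{w_0\}$ works.

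\emph{At most one root neighbour is heavy.} Take it as $w_0$ if it exists, and any witness otherwise. Call an arc into $w_0$ \emph{direct} if it is a root arc or the only arc leaving a root neighbour.

If there are four direct arcs, then by normality and (A3), $G$ is a star with at least three legs. By (A1), $x=(i_1,\emptyset)$ and $y=(i_4,\emptyset)$, where $i_1,\dots,i_4$ lists the possible first coordinates. For each $i$, the trees $(i,S)$ form a hypercube, in which every edge lies on a Hamiltonian cycle. Choose legs $j\notin\{i_1,i_2\}$ and $j'\notin\{i_3,i_4\}$. Traverse the four hypercubes in order, passing from one to the next at $S=\{j\}$, $\emptyset$ and $\{j'\}$.

Otherwise choose three arcs into $w_0$, including all direct ones. Take a tree $T$ of $G-w_0$ that contains all its root arcs, and all its arcs of $x$ that go from a root neighbour to a vertex that is not one. Each chosen arc is a root arc or has its tail in the branch of one root arc of $T$. This accounts for at most three root arcs. Any other root arc $e$ is spare and satisfies (a) and (b). Lemma~\ref{lem:witness}(c) gives $e'$.

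\emph{Property (c).} Suppose that it fails. Let $S$ be the set of non-root vertices that reach $w$ without using $g$. Since $w$ reaches its whole component without $g$, the only arcs entering $S$ are $g$ and $e'$. This component receives a third root arc $e''$, and all paths from $e''$ into $S$ pass through $v$.

If $\F(G)$ is not bipartite and $w_0\in S$, then no root neighbour is heavy and $e''$ has no private arc. So we can replace $e'$ by $e''$.

Otherwise swap $e$ and $e'$. Suppose that a single arc $g'$ leaves $v'$. Its head lies in $S$, so it is not a root neighbour, and it is outside $W$. In a non-empty face that keeps $e$ and loses only arcs with heads in $S+v$, all of $S+v$ is reached from $r$ inside this set. So in the non-bipartite case all arcs into $w_0$ stay useful. In the bipartite case we use Lemma~\ref{lem:witness}(a) instead. This gives (a) and (b). Finally, $e''$ starts a path to $v$ avoiding $S$, so $G-g'-e$ is non-empty.
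\end{proof}

Take $e,e'$ from the claim. By (A1), $x$ and $y$ contain both.

We apply Lemma~\ref{lem:linkage} as follows. Let $G'$ be $G/e$ or $G/eg$, and suppose that $\ex(G')\ge4$. By Lemma~\ref{lem:witness}(b), $e'$ is good in $G'$. Put $a=e'$ if $e'$ is simple in $G'$, and let $a$ be the arc parallel to it otherwise. Let $p,q$ be compatible trees of $G'$, with $p$ missing $a$. Then
\begin{equation}\tag{$**$}
\text{$G'$ has a linkage if $q\notin\{x,y\}$, and also if $a\ne e'$ and $\{p,q\}\ne\{x,y\}$.}
\end{equation}
Indeed, case (3) of the lemma applies if $a=e'$, and case (1) otherwise.

\paragraph{Case 1: $v$ has outdegree at least two.}
By Lemma~\ref{lem:contract}(a), $G'=G/e$ has excess at least four. The face $G-e$ has a Hamiltonian cycle, and $z\mapsto z+e$ is injective on it. Take a tree $z$ of this cycle missing $a$. If $a=e'$, one of its two neighbours $z'$ on the cycle also misses $e'$. If $a\ne e'$, choose $z'$ so that $\{z+e,z'+e\}\ne\{x,y\}$. The cycle minus $zz'$ joins the two paths given by $(**)$ for $p=z+e$ and $q=z'+e$.

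\medskip
From now on a single arc $g=vw$ leaves $v$. The face $\Pi=G-g$ is the prism over $X=G[e]-g$, whose layers correspond to the two arcs entering $v$. The arc $g$ can be flipped into every tree of $X$. The faces $X$, $\Pi$ and $G[g]$ are similar. By induction, $X$ and $G[g]$ are Hamiltonian, and $\Pi$ is linked. If $w$ is not a root neighbour, then $G[g]$ is linked too, and for each arc $h\ne g$ entering $w$ the face $X[h]$ has excess at least two.

\paragraph{Case 2: both $x$ and $y$ miss $g$.}
This is always the case if $w$ is a root neighbour, since $rw$ is then simple and good. Let $E$ consist of the edges $zz'$ of $X$ such that $z+g$ and $z'+g$ are consecutive on some Hamiltonian cycle of $G[g]$. These edges cover $X$. Indeed, if $w$ is a root neighbour, one of the two cycle edges at $z+g$ keeps $e$, and it comes from an edge of $X$. Otherwise any edge at $z$ inside a face $X[h]$ will do. By Lemma~\ref{lem:prism}(b), some Hamiltonian path of $\Pi$ from $x$ to $y$ uses an edge of $E$ in the layer $X$. Replace this edge by a path through $G[g]$.

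\paragraph{Case 3: exactly one of $x,y$ misses $g$.}
Say it is $x$. Choose $z\in X[h]$ compatible with $x$ and with $z+g\ne y$. Traverse $\Pi$ from $x$ to $z$, and $G[g]$ from $z+g$ to $y$.

\paragraph{Case 4: both contain $g$, and $\ex(G/eg)\le3$.}
Take $h$ and $b$ from Lemma~\ref{lem:contract}(b), and a Hamiltonian path of $G[g]$ from $x$ to $y$. The face $G[g]-b$ is non-empty and has excess at least two, so it contains a tree $z\ne x,y$. One of the two neighbours $z'$ of $z$ on the path also misses $b$. Replace $zz'$ by a path through $\Pi$ from $z+h$ to $z'+h$.

\paragraph{Case 5: both contain $g$, and $G'=G/eg$ has excess at least four.}
The trees outside $G'$ are those of $\Pi$ and of $R=G[g]-e$. Choose $h$ such that $X[h]-a$ is non-empty. This is possible by Claim~\ref{cl:choice}(c) if $a=e'$, and by flipping in $e'$ otherwise. This face has excess at least one, so it contains an edge.

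If $R$ is empty, choose $t\in X[h]$ with $q=t+g\notin\{x,y\}$.

Otherwise $R$ is Hamiltonian by Claim~\ref{cl:choice}(b). At most one root arc is forced in $R$, where $v$ reaches its whole component. The same holds in $G-e-g$, where $w$ does. So some root arc $b\ne e$ is forced in neither, and $\F(G-e-b)$ has an edge between $R$ and $\Pi$. Flipping $b$ into both ends gives a second such edge. Hence two adjacent trees of $R$ have neighbours in $\Pi$. One of them, $z$, has a neighbour $z'$ on the Hamiltonian cycle with $q=z'+e\notin\{x,y\}$. This could fail only if the cycle were a 4-cycle with a chord; but then $R=K_4$, and we choose a cycle on which the two trees are consecutive. Traverse $R$ from $z'$ to $z$, and step to a neighbour $t\in\Pi$ of $z$.

In both cases, choose $t'\in X[h]-a$ compatible with $t$ and with $p=t'+g\ne q$, and traverse $\Pi$ from $t$ to $t'$. We obtain a path covering $R\cup\Pi$ whose ends are adjacent to $p$ and $q$. These are compatible by counting colours, and $(**)$ completes the path.

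\medskip
This proves the second assertion of Theorem~\ref{thm:normal} for $G$.

\subsection{Assembling a cycle}

Let $G$ be normal and not odd, with $\ex(G)=2$. If there are two components, Theorem~\ref{thm:chen} and the theorem of Behzad and Mahmoodian apply. So assume that there is one, with three root arcs.

Suppose that two root arcs $e_1,e_2$ enter $v$. We argue as in~\cite{BHLR}. The trees using one of them contain a spanning ladder, and the other trees form a face $R$. If $R$ meets two $v$-rows, Lemmas~\ref{lem:ends}(a) and~\ref{lem:ladder} close a Hamiltonian path of $R$ into a Hamiltonian cycle. Otherwise make the row of $R$ an end row, as in the proof of Lemma~\ref{lem:parallel}, and use Lemma~\ref{lem:ladder} with $i=j$. So assume that the root arcs are simple.

\begin{claim}\label{cl:cycle}
Let $W$ be a witness, and let $e=rv$ with $v\notin W$. Then $\F(G)$ is Hamiltonian in each of the following cases:
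\begin{enumerate}[label=(\alph*)]
\item $\ex(G/e)\ge3$;
\item a single arc $g=vw$ leaves $v$, $w$ is a root neighbour, and either $\F(G)$ is bipartite or $v$ has indegree at least three;
\item a single arc $g=vw$ leaves $v$, and $w$ is neither a root neighbour nor in $W$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The face $G-e$ meets two $v$-rows, so it has a Hamiltonian path with ends in different rows. Close it through $G/e$, which is similar and linked.

In (b) and (c), put $\Pi=G-g$ and $X=G[e]-g$, so that $\ex(X)\ge1$. If $v$ has indegree $\delta$, then $\Pi=X\cp K_\delta$. For $\delta\ge3$ this is Hamilton-connected, by Lemma~\ref{lem:parallel}(b) after moving the tails of the arcs entering $v$ to $r$. For $\delta=2$, let $f$ be the second arc entering $v$, and label the layers by $e$ and $f$.

(b) Take a Hamiltonian path of $G[g]$. The third root neighbour has two useful incoming arcs in $G/eg$, so we may assume that the ends lie in different $v$-rows. Flip $rw$ into both ends and close the cycle through $\Pi$. For $\delta=2$ this uses Lemma~\ref{lem:ladder} and counting colours.

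(c) \emph{Suppose first that $\ex(G/eg)\le2$.} Take $h$ and $b$ from Lemma~\ref{lem:contract}(b). By Theorem~\ref{thm:chen}, $X$ has a Hamiltonian path $x_1\cdots x_n$ with $x_1$ missing $b$. The face $G[g]$ is similar and has a Hamiltonian cycle. On it, $z=x_1+g$ has a neighbour $z'$ missing $b$. We insert $\Pi$ between $z$ and $z'$.

For $\delta\ge3$, use a path from $z+h$ to $z'+h$. Let $\delta=2$. If $z'=z+f$, use a path from $(x_1,e)$ to $(x_1,f)$. Otherwise $z+h=x_i$ and $z'+h=x_j$ are adjacent in $X$, with $j\ne1$, and $x_i$ is equal or adjacent to $x_1$. It suffices to find a Hamiltonian path of $\Pi$ from $(x_i,e)$ or $(x_1,e)$ to $(x_j,e)$. If $j-i$ is odd, use Lemma~\ref{lem:ladder}. If $i=1$, apply Lemma~\ref{lem:thread} to the edge $x_1x_j$. Otherwise apply it to the path of odd length that goes from $x_1$ to $x_i$ and then follows the Hamiltonian path to $x_j$.

\emph{Suppose now that $\ex(G/eg)\ge3$}, so $G/eg$ is linked. Put $R=G[g]-e$. Every $z\in R$ has the neighbour $z+e$ in $G/eg$, and every $t\in X$ has the neighbour $t+g$. It suffices to cover $R\cup\Pi$ by a path whose ends have two distinct such neighbours. These are compatible by counting colours.

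Let $x_1\cdots x_n$ be a Hamiltonian path of $X$. The trees $x_i+g$ are not all equal, because $\ex(X[h])\ge1$ for any arc $h\ne g$ entering $w$. If $R$ is empty, traverse $\Pi$ from $x_i$ to $x_{i+1}$, where $x_i+g\ne x_{i+1}+g$.

Otherwise apply Theorem~\ref{thm:chen} to $R$, with a path that avoids $v,w$ and ends at an inneighbour of $w$. We get a Hamiltonian path $P$ from $z$ to $z'$ in which $z$ has a neighbour in $\Pi$. For $\delta\ge3$, continue from $z$ through $\Pi$ to some $x_i$ with $x_i+g\ne z'+e$.

So let $\delta=2$. Since $\ex(R)\ge1$, we have $z+e\ne z'+e$. Call $x_i$ \emph{open} if the tail of $f$ is not a descendant of $w$ in it. This holds exactly when $(x_i,f)$ has a neighbour $x_i^*=(x_i,f)+g$ in $R$. Call $x_i$ a \emph{port} if moreover $x_i^*\in\{z,z'\}$. There is at least one port.

Let $x_i$ be a port, say with $x_i^*=z$. By Lemma~\ref{lem:ladder}, we can extend $P$ through $\Pi$ to end at $(x_j,e)$ for every $j\ne i$ of the same parity as $i$, and for $j=i$ if $i\in\{1,n\}$. This succeeds unless $x_j$ is a port with $x_j^*=z'$. Suppose that all these attempts fail, at every port and for every Hamiltonian path of $X$. Then the parity class of a port consists of at most two rows, both ports, and contains no end row. So $n\in\{3,5\}$, the ports are the even rows, and $X\ne K_3$.

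If $n=5$ and $x_2x_4$ is an edge, apply Lemma~\ref{lem:thread} to $x_2x_4x_5$. This gives a Hamiltonian path of $\Pi$ from $(x_2,f)$ to $(x_5,e)$, and we are done.

Otherwise $x_2$ has an open neighbour $x_j$ with $j$ odd. For $n=5$, this holds because the open trees induce a connected graph. To move from one to another, flip in the arcs of the target from the root downwards, starting with the path to the tail of $f$. For $n=3$, suppose that neither $x_1$ nor $x_3$ is open. Each then arises from $x_2$ by flipping in an arc from the subtree of $w$ to the path from $r$ to the tail of $f$. These two arcs either have the same head or can be flipped in together. Both are impossible, as $X$ is a path on three vertices.

Since $x_j$ is not a port, $x_j^*$ is an inner vertex of $P$. Follow $P$ from $z'$ to $x_j^*$, traverse $\Pi$ from $(x_j,f)$ to $(x_2,f)$ by Lemma~\ref{lem:ladder}, and follow $P$ from $z=x_2^*$ up to the predecessor of $x_j^*$. The ends are distinct trees of $R$, as required.
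\end{proof}

If $\F(G)$ is bipartite, some root neighbour $v$ lies outside $W$. By Lemma~\ref{lem:contract}(a) and the definition of a witness, one case of Claim~\ref{cl:cycle} applies to it.

Suppose that $\F(G)$ is not bipartite. Call a root neighbour $v$ \emph{central} if it has outdegree at least two and $\ex(G/rv)=2$. By Lemma~\ref{lem:contract}(a), $G-r-v$ then has exactly two strong components, with no arc between them. Each contains one of the other root neighbours and sends an arc to $v$. So $v$ has indegree at least three. No other root neighbour is central, since after its deletion the remaining two still lie in one strong component.

Let $w_0$ be the central vertex if there is one. Otherwise let it be a vertex of indegree at least three, and a root neighbour if possible. Suppose that Claim~\ref{cl:cycle} applies to no root neighbour. Then each root neighbour other than $w_0$ has indegree two and a single outgoing arc, which enters $w_0$ or a root neighbour. There are no further vertices, as $w_0$ would dominate them. Since $w_0$ has indegree at least three, all these outgoing arcs enter $w_0$. Thus $G$ is a star, with two legs and the arc $rw_0$, or with three legs. Its flip graph has, respectively, the Hamiltonian cycle
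\begin{gather*}
(0,\emptyset),(1,\emptyset),(1,2),(0,2),(0,12),(0,1),(2,1),(2,\emptyset),\quad\text{or}\\
(1,\emptyset),(1,3),(1,23),(1,2),(3,2),(3,12),(3,1),(2,1),(2,13),(2,3),(2,\emptyset),(3,\emptyset).
\end{gather*}
This completes the induction, and proves Theorems~\ref{thm:normal} and~\ref{thm:main}. \qed

\end{document}
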